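\documentclass[aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}{\mathbf r}
\newcommand{\bY}{\mathbf Y}
\newcommand{\by}{\mathbf y}

\begin{document}

\title{How Far Can an Almost Inertial Frame Depart from a Lorentz Frame in Empty Space?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frames of reference are considered in which the speed of light is only known to lie between two limits $c_-$ and $c_+$. Neither smoothness nor closeness of $K=c_+/c_-$ to unity is assumed. It is proved that in three space dimensions, unlike in one, doubling a time interval multiplies the four-displacement of any clock at rest in such a frame by at most $\exp(CK^4)$. Power-law bounds for the transformation of lengths, times and energies follow, and the local dimension of time is confined to an interval that shrinks to unity as $K\to1$. For motion along a line, a necessary and sufficient condition for a body to carry such a frame is found, and exact modified Lorentz transformations are given in closed form. For $K$ arbitrarily close to unity they admit multifractal time, and a body that moves with $v=c$ at almost every instant.
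\end{abstract}

\maketitle

\section{Introduction}

If the speed of light is exactly constant, the question in the title has a classical answer. By the theorem of Alexandrov and Zeeman \cite{az}, a bijection of Minkowski space that preserves the causal order in both directions is composed of a Lorentz transformation, a translation and a dilation. Constancy, however, is only ever known within some error. Which transformations become possible when an error is allowed, and how irregular can time then be?

Kobelev \cite{kob} raised this problem for ``almost inertial'' frames, in which time has a dimension $d_t=1+\varepsilon$ and the speed of light is almost constant. An approximate calculation for $|\varepsilon|\ll1$ led him to the transformations (we put $c=1$)
\begin{equation}\label{kob}
x'=\frac{x-vt}{\beta^*},\qquad t'=\frac{t-vx}{\beta^*},\qquad
\beta^*=\bigl[(1-v^2)^2+4a_0^2\bigr]^{1/4},
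\end{equation}
with a small parameter $a_0$. He inferred a finite energy at $v=1$ and the possibility of any velocity. But for $v\ge1$ these formulas conflict with their premise, whatever $\beta^*$ is. At $v=1$ all events are sent into the hyperplane $x'=-t'$. For $v>1$ the oblique light ray with $x=t/v$ has $t'=0$ and $x'\ne0$, so its new speed is infinite. (For a related objection to superluminal transformations see \cite{amns}.)

Later proposals also prescribe the form of the transformation. In multifractional theories the Lorentz group acts on given functions of the separate coordinates \cite{cal}, and in \cite{cm} a boost is multiplied by a regularizing factor. Among general results, the optimal form of the Alexandrov--Zeeman theorem \cite{ms} removes all regularity assumptions but keeps lightlike separation exact. Gurov \cite{gur} studied the stability of Lorentz transformations under small distortions. Smooth metrics with nested light cones are compared in the theory of isocausality \cite{gs}, whose subject is their qualitative causal properties.

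Here we assume only that the speed of light has a positive lower bound and a finite upper bound. There are two main results, and we know of no earlier version of either. The first, inequality (\ref{main}), restricts every such frame at every event and on every scale. The second is a converse for the rectilinear motion treated in \cite{kob}. Every motion that obeys a restriction of this kind is realized by the explicit transformations (\ref{lor}), which take the place of (\ref{kob}).

Several tools come from the theory of quasiconformal mappings. We adapt the comparison of capacities by means of coverings \cite{hk} to a light front, and we combine the averaging idea of Beurling and Ahlfors \cite{ba} with that of radar coordinates \cite{rad}. The examples use measures of the type introduced by Kahane \cite{kah}. Quasisymmetric spacelike curves in Lorentzian conformal geometry are studied in \cite{lt}.

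\section{Almost inertial frames and multifractal time}

Let $X=(X^0,X^1,X^2,X^3)$ be inertial coordinates in empty space. We put
\[
u=X^0-X^1,\qquad w=X^0+X^1,\qquad \bY=(X^2,X^3),\qquad X\cdot X=uw-|\bY|^2 ,
\]
and write $X\preceq X'$ if $X'-X$ lies in the closed future light cone.

A second frame labels events by $p=(t,\br)$, so that $X=f(p)$ for a bijection $f:\mathbb R^4\to\mathbb R^4$. We call it \emph{almost inertial} if there are constants $0<c_-\le c_+<\infty$ such that, for all $q-p=(\Delta t,\Delta\br)$,
\begin{equation}\label{def}
|\Delta\br|\le c_-\Delta t\quad\Longrightarrow\quad f(p)\preceq f(q)
\quad\Longrightarrow\quad|\Delta\br|\le c_+\Delta t .
\end{equation}
Thus a signal can be sent in any direction with speed $c_-$, and no signal is faster than $c_+$. The ratio $K=c_+/c_-$ may be arbitrarily large. Two such frames are related by $f_2^{-1}\circ f_1$.

In the general arguments we choose the unit of $\br$ so that $c_-=1$ and $c_+=K$. Condition (\ref{def}) is unchanged by translations and dilations of $p$ or of $X$, and by orthochronous Lorentz transformations of $X$. In both frames we write $e=(1,\mathbf 0)$ and $\|(t,\br)\|=|t|+|\br|$.

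The causal diamond about $p$ is
\[
D(p,s)=\{q:\ f(p-se)\preceq f(q)\preceq f(p+se)\},\qquad s>0 .
\]
By (\ref{def}),
\begin{equation}\label{dia}
\|q-p\|\le s\quad\Longrightarrow\quad q\in D(p,s)\quad\Longrightarrow\quad
K|\Delta t|+|\Delta\br|\le Ks .
\end{equation}

Continuity of $f$ is automatic. As $s\downarrow0$ the events $f(p+se)$ decrease in the order $\preceq$ and stay above $f(p)$. They therefore converge to an event $f(q)$ with $f(p)\preceq f(q)\preceq f(p+se)$ for all $s>0$, and (\ref{def}) forces $q=p$. In the same way $f(p-se)\to f(p)$. The first part of (\ref{dia}) now gives continuity at $p$. By invariance of domain, $f$ is a homeomorphism. In particular it is open, so $f(q)-f(p)$ is future timelike whenever $|\Delta\br|<\Delta t$.

During the coordinate time $2s$, a clock at rest in the frame undergoes the timelike displacement
\begin{equation}\label{V}
V(p,s)=f(p+se)-f(p-se),\qquad \tau(p,s)=\sqrt{V\cdot V}.
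\end{equation}
From (\ref{dia}) we have
\begin{equation}\label{mon}
V(q,s)\preceq V(p,\,s+\|q-p\|).
\end{equation}
We define the local dimension of time as the usual scaling exponent of multifractal analysis,
\begin{equation}\label{dim}
d_t(p)=\lim_{s\to0}\frac{\ln\tau(p,s)}{\ln s},
\end{equation}
taking upper and lower limits if necessary. In \cite{kob} the dimension is instead the order of a fractional derivative, tied by a postulate to the physical fields. We need neither that derivative nor that postulate.

With one space dimension, (\ref{def}) would put no bounds on $d_t$. The transformation $u=\varphi(t-x)$, $w=\psi(t+x)$ has $K=1$ for any increasing bijections $\varphi,\psi$ of the line, however irregular they are. The next section shows that the two transverse directions change this.

\section{The principle of bounded velocity of light}

The letter $C$ denotes absolute constants, not always the same. We shall prove the following.

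\medskip\noindent
\textbf{Theorem 1.} \emph{In every almost inertial frame, for all $p$ and $s>0$,}
\begin{equation}\label{main}
V(p,2s)\preceq M\,V(p,s),\qquad M=\exp(CK^4).
\end{equation}

The idea is that a plane light wave projects every diamond onto an exactly round disc, and this roundness limits how fast the discs can grow.

We may take $p=0$, $s=1$ and $f(0)=0$. Put $V_j=V(0,j)$ for $j=1,2$. Choose the inertial frame so that $V_1=\tau e$, and so that $V_2$ has $\bY=0$, $u=\lambda_-\tau$ and $w=\lambda_+\tau$ with $\lambda_-\le\lambda_+$. Then $V_2\preceq\lambda_+V_1$, and it remains to bound $\lambda_+$.

\emph{The light front.} Consider the plane wave front $u=0$. At fixed $\br$ the function $u(f(t,\br))$ increases strictly with $t$. It is nonpositive at $t=-|\br|$ and nonnegative at $t=|\br|$. Hence the front is a graph $t=T(\br)$ over all of space, with $T(0)=0$. No two of its events are timelike separated, so
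\begin{equation}\label{lip}
|T(\br)-T(\br')|\le|\br-\br'| .
\end{equation}

Let $w(\br)$ and $\bY(\br)$ be the remaining coordinates of $f(T(\br),\br)$. The map $\br\mapsto(w,\bY)$ is a homeomorphism of $\mathbb R^3$. Each set $\{\bY(\br)=\by\}$ is a light ray, along which $|\Delta\br|\le K|\Delta T|$ by (\ref{def}). So $T$ is strictly monotone on the ray. Both ends of the ray leave every bounded set, so $T$ takes every real value on it. Consequently $\br\mapsto(T,\bY)$ is a continuous bijection of $\mathbb R^3$, and hence a homeomorphism. Its inverse $\br(t,\by)$ satisfies
\begin{equation}\label{ray}
|\br(t,\by)-\br(t',\by)|\le K|t-t'| .
\end{equation}

\emph{Shadows of diamonds.} For an event $q=(T(\br),\br)$ of the front, let $\Sigma(\br,s)$ be the set of values of $\bY$ on the part of the front inside $D(q,s)$. With $B$ denoting a closed ball of space, (\ref{dia}) and (\ref{lip}) give
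\begin{equation}\label{inc}
\bY\bigl(B(\br,s/2)\bigr)\subset\Sigma(\br,s)\subset\bY\bigl(B(\br,Ks)\bigr).
\end{equation}

Let the vertices $f(q\mp se)$ have coordinates $(u,w,\bY)=(-a,w_-,\bY_-)$ and $(b,w_+,\bY_+)$, where $a,b>0$. The event $(0,w,\by)$ lies between them exactly when
\[
w_-+\frac{|\by-\bY_-|^2}{a}\le w\le w_+-\frac{|\by-\bY_+|^2}{b}.
\]
Complete the square and use $\tau(q,s)^2=(a+b)(w_+-w_-)-|\bY_+-\bY_-|^2$. One finds that such a $w$ exists exactly when $\by$ lies in the closed disc with centre $(b\bY_-+a\bY_+)/(a+b)$ and radius $R$ given by
\begin{equation}\label{rad}
R^2=\frac{ab}{(a+b)^2}\,\tau(q,s)^2 .
\end{equation}
This disc is $\Sigma(\br,s)$.

Let $R_j,a_j,b_j$ refer to $\Sigma(0,j)$. Since $a_2\ge a_1$ and $b_2\ge b_1$,
\[
\frac{a_2b_2}{a_1b_1}\ge\max\Bigl(\frac{a_2}{a_1},\frac{b_2}{b_1}\Bigr)\ge\frac{a_2+b_2}{a_1+b_1}=\lambda_- .
\]
Also $V_2\cdot V_2=\lambda_+\lambda_-\tau^2$. Therefore (\ref{rad}) yields
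\begin{equation}\label{lam}
\frac{R_2^2}{R_1^2}=\frac{\lambda_+}{\lambda_-}\,\frac{a_2b_2}{a_1b_1}\ge\lambda_+ .
\end{equation}
It is thus enough to show that $L=\ln(R_2/R_1)\le CK^4$. We may suppose $L>0$. We shall estimate one Dirichlet integral from both sides.

\emph{The estimate from above.} Let $\by_0$ be the centre of $\Sigma(0,1)$. Put $g(\by)=L^{-1}\ln(|\by-\by_0|/R_1)$ on the closed annulus $R_1\le|\by-\by_0|\le R_2$, with $g=0$ inside it and $g=1$ outside it. Let $G=(L|\by-\by_0|)^{-2}$ on this annulus and $G=0$ elsewhere. Then $|\nabla g|^2=G$ almost everywhere, and $\int G\,d^2y=2\pi/L$.

The function $\Phi(\br)=g(\bY(\br))$ is continuous. For $0<\delta\le1$, let $\Phi_\delta$ be its convolution with a standard smooth kernel supported in $B(0,\delta/2)$. Let $\Omega=B(0,5K)$, and let $\eta_\delta$ be the supremum of the diameters of $\Sigma(\br,\delta)$ for $\br\in\Omega$. By (\ref{inc}) and uniform continuity, $\eta_\delta\to0$ as $\delta\to0$. Let $G_\delta(\by)$ be the maximum of $G$ within distance $\eta_\delta$ of $\by$. Then $\int G_\delta\,d^2y\to2\pi/L$ by dominated convergence.

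The gradient $|\nabla\Phi_\delta(\br)|$ is at most $C/\delta$ times the oscillation of $\Phi$ on $B(\br,\delta/2)$. By (\ref{inc}), that oscillation is at most the oscillation of $g$ on the disc $\Sigma=\Sigma(\br,\delta)$. The squared diameter of a disc is $4/\pi$ times its area. So for $\br\in\Omega$,
\begin{equation}\label{grad}
|\nabla\Phi_\delta(\br)|^2\le\frac{C}{\delta^2}\,(\operatorname{diam}\Sigma)^2\max_\Sigma G
\le\frac{C}{\delta^2}\int_{\Sigma(\br,\delta)}G_\delta\,d^2y .
\end{equation}

Now fix $\by$. If $\br\in\Omega$ and $\by\in\Sigma(\br,\delta)$, then by (\ref{inc}) $\br$ is within $K\delta$ of a point $\br(t,\by)$. This point lies in $B(0,6K)$, so $|t|\le6K$ by (\ref{lip}). Divide this time interval into steps of length at most $\delta$. By (\ref{ray}), all such $\br$ lie in at most $CK/\delta$ balls of radius $2K\delta$, whose total volume is at most $CK^4\delta^2$. Integrating (\ref{grad}) and changing the order of integration, we get
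\begin{equation}\label{up}
\limsup_{\delta\to0}\int_\Omega|\nabla\Phi_\delta|^2\,d^3r\le\frac{CK^4}{L}.
\end{equation}

\emph{The estimate from below.} By (\ref{inc}), $\Phi=0$ on $B(0,1/2)$. Let $\mu_0$ be the uniform probability measure on this ball. We next construct a probability measure $\mu_1$ on the set where $\Phi=1$.

The disc $\Sigma(0,2)$ has radius $R_2$, so it contains a point $\by_1$ with $|\by_1-\by_0|\ge R_2$. On the half-line $\Gamma$ that starts at $\by_1$ and points away from $\by_0$ we have $g=1$. By (\ref{dia}), $\by_1=\bY(\br_1)$ for some $\br_1$ with $K|T(\br_1)|+|\br_1|\le2K$. Hence (\ref{ray}) gives $|\br(t,\by_1)|\le3K$ for $0\le t\le1$. For each such $t$ the continuous curve $\br(t,\Gamma)$ runs to infinity, so it meets every sphere $|\br|=\varrho$ with $\varrho\ge3K$.

It follows that the image of the compact set $\{\Phi=1\}\cap B(0,4K)$ under $\br\mapsto(T(\br),|\br|)$ contains the unit square $[0,1]\times[3K,3K+1]$. To each point $\zeta$ of the square assign its lexicographically first preimage $\br_\zeta$ in this set, which is a Borel choice. Let $\mu_1$ be the image of the area of the square. By (\ref{lip}), $|\zeta-\zeta'|\le\sqrt2\,|\br_\zeta-\br_{\zeta'}|$. Since $|\zeta-\zeta'|^{-1}$ is locally integrable in two dimensions, both measures have bounded Coulomb energy:
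\begin{equation}\label{coul}
\iint\frac{d\mu_i(\br)\,d\mu_i(\br')}{|\br-\br'|}\le C,\qquad i=0,1 .
\end{equation}

A smooth function $F$ on a ball $\Omega\subset\mathbb R^3$, with mean value $\bar F$, satisfies
\[
|F(\br)-\bar F|\le C\int_\Omega\frac{|\nabla F(\mathbf z)|}{|\br-\mathbf z|^2}\,d^3z,
\]
where $C$ does not depend on the radius (\cite{gt}, Lemma 7.16). Integrate this against $\mu_i$ and apply the Cauchy--Schwarz inequality in $\mathbf z$. By scaling and rotation,
\[
\int_{\mathbb R^3}\frac{d^3z}{|\br-\mathbf z|^{2}\,|\br'-\mathbf z|^{2}}=\frac{C}{|\br-\br'|}.
\]
Together with (\ref{coul}) this gives, for $F=\Phi_\delta$,
\begin{equation}\label{low}
\Bigl|\int\Phi_\delta\,d\mu_1-\int\Phi_\delta\,d\mu_0\Bigr|^2\le C\int_\Omega|\nabla\Phi_\delta|^2\,d^3r .
\end{equation}
As $\delta\to0$ the left side tends to $1$, because $\Phi_\delta\to\Phi$ uniformly on $\Omega$. Comparison with (\ref{up}) gives $L\le CK^4$. By (\ref{lam}), $\lambda_+\le e^{2L}$, and Theorem 1 is proved.

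\emph{The growth of $M$.} The exponential in (\ref{main}) cannot be replaced by a power of $K$. Write $r=|\br|$, take $\alpha\ge1$, and consider the homeomorphism
\begin{equation}\label{pow}
f(t,\br)=N^{\alpha-1}(t,\br),\qquad N=\max(|t|,r).
\end{equation}

For $|t|>r$ the vector $df$ is future causal exactly when $|d\br+(\alpha-1)(\br/t)\,dt|\le\alpha\,dt$. This follows from $|d\br|\le dt$, and it implies $|d\br|\le(2\alpha-1)\,dt$.

For $|t|<r$ the condition is $(\alpha^2dr^2+|d\br_\perp|^2)^{1/2}\le dt+(\alpha-1)(t/r)\,dr$, where $d\br_\perp$ is the part of $d\br$ orthogonal to $\br$. This follows from $(2\alpha-1)|d\br|\le dt$, and it implies $|d\br|\le\alpha\,dt$.

The cone $|t|=r$ is mapped onto itself, and a generic straight segment meets it at most twice. Integrating along such segments in either frame, and then using continuity, we obtain (\ref{def}) with $c_\pm=(2\alpha-1)^{\pm1}$. So $K=(2\alpha-1)^2$, while $V(0,s)=2s^\alpha e$. The best constant in (\ref{main}) therefore satisfies
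\begin{equation}\label{two}
2^{(1+\sqrt K)/2}\le M\le\exp(CK^4).
\end{equation}

\section{Transformations of length, time and energy}

By (\ref{mon}) and (\ref{main}), $V(p,s)\preceq V(p\pm2se,3s)\preceq M^2V(p\pm2se,s)$. Also $V(p,3s)=V(p-2se,s)+V(p,s)+V(p+2se,s)$. Hence
\begin{equation}\label{tri}
3^{\nu_-}V(p,s)\preceq V(p,3s)\preceq3^{\nu_+}V(p,s)
\end{equation}
holds with $3^{\nu_-}=1+2M^{-2}$ and $3^{\nu_+}=M^2$. From now on let $\nu_\pm(K)$ be the best exponents in (\ref{tri}) over all frames with the given $K$. The identity map is one of these frames, so $0<\nu_-\le1\le\nu_+\le CK^4$.

If $\|q-p\|\le\ell$, then by (\ref{mon}) and (\ref{main}) each of $V(p,\ell)$ and $V(q,\ell)$ is at most $M$ times the other. Iterating (\ref{tri}) at $q$, we obtain with $A=M^3$
\begin{equation}\label{sca}
\frac1A\Bigl(\frac s\ell\Bigr)^{\nu_+}V(p,\ell)\preceq V(q,s)\preceq
A\Bigl(\frac s\ell\Bigr)^{\nu_-}V(p,\ell),\qquad s\le\ell,\quad\|q-p\|\le\ell .
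\end{equation}

\emph{Time.} The interval of a future timelike vector increases with the order $\preceq$. So at every event the upper and lower limits in (\ref{dim}) obey
\begin{equation}\label{dt}
\nu_-(K)\le d_t\le\nu_+(K).
\end{equation}

\emph{Energy.} Let a body of mass $m_0$ be at rest in the almost inertial frame, passing through $q$. Observe it from the inertial frame whose time axis is parallel to $V(p,\ell)$. An instantaneous velocity need not exist. We therefore take the mean velocity $\bar v$ of the displacement $V(q,s)$, and call $E_s=m_0(1-\bar v^2)^{-1/2}$ the energy at resolution $s$. Inequality (\ref{sca}) bounds $V^0-|\mathbf V|$ from below and $V^0+|\mathbf V|$ from above. Thus
\begin{equation}\label{en}
E_s\le m_0\sqrt{\frac{1+\bar v}{1-\bar v}}\le A\,m_0\Bigl(\frac\ell s\Bigr)^{(\nu_+-\nu_-)/2}.
\end{equation}

\emph{Length.} By a translation, a Lorentz transformation and a dilation of $X$, normalize the frame so that $f(0)=0$ and $V(0,1)=2e$. Then for $\|p\|,\|q\|\le1/2$,
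\begin{equation}\label{hol}
\frac2A\Bigl(\frac{\|q-p\|}{4K}\Bigr)^{\nu_+}\le\|f(q)-f(p)\|\le2A\,\|q-p\|^{\nu_-}.
\end{equation}
To see this, note that $\|X\|\le\eta$ is equivalent to $-\eta e\preceq X\preceq\eta e$. Put $s=\|q-p\|$. Since $q\in D(p,s)$, the vector $f(q)-f(p)$ lies between $-V(p,s)$ and $V(p,s)$, and (\ref{sca}) gives the upper bound. Next put $\sigma=s/4K$. By (\ref{dia}), $q\notin D(p,2\sigma)$. So $f(q)-f(p)$ does not lie between $-V(p-\sigma e,\sigma)$ and $V(p+\sigma e,\sigma)$, and (\ref{sca}) gives the lower bound.

For $\ell\ge1$, (\ref{sca}) places $V(0,\ell)$ between $2A^{-1}\ell^{\nu_-}e$ and $2A\ell^{\nu_+}e$. Hence bounds of the form (\ref{hol}) hold on every bounded region, with constants that depend only on the region and on $K$. The argument for the lower bound, taken with $p=0$ and $\sigma\ge1$, also gives
\begin{equation}\label{prop}
\|f(q)\|\ge\frac2A\Bigl(\frac{\|q\|}{4K}\Bigr)^{\nu_-}\qquad\text{for }\|q\|\ge4K .
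\end{equation}

\emph{Transition to special relativity.} Take any sequence of normalized frames $f_j$ with $K_j\to1$. Use (\ref{hol}) and (\ref{prop}) with the constants for $K=2$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a continuous, injective and proper map $f$. Its image is both open and closed, so $f$ is a homeomorphism of $\mathbb R^4$.

The first implication in (\ref{def}) passes to the limit. If $f(q)-f(p)$ is future timelike, then so is $f_j(q)-f_j(p)$ for large $j$, and therefore $|\Delta\br|\le\Delta t$. The lightlike case follows by continuity of $f^{-1}$. By the Alexandrov--Zeeman theorem $f$ is affine, so $f_j(3e)-f_j(-3e)\to6e$ along the subsequence. The sequence was arbitrary, and any pair $(p,s)$ can be brought to $(0,1)$. We conclude that
\begin{equation}\label{lim}
\nu_\pm(K)\to1\qquad\text{as }K\to1 .
\end{equation}
So, for the dimension (\ref{dim}), the relation $d_t=1+\varepsilon$ with $\varepsilon$ uniformly small is a consequence of the near constancy of the speed of light.

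\section{Modified Lorentz transformations in multifractal time}

Let the origin $\br=0$ of the frame move along the $X^1$ axis. Its world line $\gamma(t)=f(t,\mathbf 0)$ has the form
\begin{equation}\label{wl}
u=\varphi(t),\qquad w=\psi(t),\qquad\bY=0,
\end{equation}
with continuous, strictly increasing functions $\varphi$ and $\psi$ on $\mathbb R$. These describe both the motion and the rate of the clock. As in \cite{ba}, such a function $\chi$ is called $H$-quasisymmetric if
\begin{equation}\label{qs}
\frac1H\le\frac{\chi(t+s)-\chi(t)}{\chi(t)-\chi(t-s)}\le H\qquad\text{for all $t$ and all }s>0 .
\end{equation}

For $\br=(x,y,z)$ and $r=|\br|>0$, introduce the averages
\[
\varphi_\pm=\int_0^\infty\varphi(t\pm rs)\,e^{-s}ds,\qquad
\psi_\pm=\int_0^\infty\psi(t\pm rs)\,e^{-s}ds ,
\]
and define $U,P,W,Q$ by $\varphi_\pm=U\pm P$ and $\psi_\pm=W\pm Q$. The modified Lorentz transformations are
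\begin{equation}\label{lor}
X^0-X^1=U-P\,\frac xr,\qquad X^0+X^1=W+Q\,\frac xr,\qquad
(X^2,X^3)=\sqrt{PQ}\;\frac{(y,z)}{r},
\end{equation}
completed by (\ref{wl}) at $r=0$. For $\varphi=e^{-\kappa}t$ and $\psi=e^{\kappa}t$ they read $u=e^{-\kappa}(t-x)$, $w=e^{\kappa}(t+x)$, $\bY=(y,z)$. This is the ordinary boost with $v=\tanh\kappa$.

\medskip\noindent
\textbf{Theorem 2.} \emph{The world line (\ref{wl}) is the origin of an almost inertial frame if and only if $\varphi$ and $\psi$ satisfy (\ref{qs}) for some $H$. In that case (\ref{lor}) is such a frame, with $c_\pm$ depending only on $H$. If $H=1+\varepsilon$ with small $\varepsilon$, one can take $c_\pm=1\pm C\varepsilon$.}
\medskip

\emph{Necessity.} The $u$ and $w$ components of (\ref{main}) show that tripling an interval about its centre multiplies the increments of $\varphi$ and $\psi$ by at most $M^2$. The tripled interval contains both adjacent intervals of the original length. This gives (\ref{qs}) with $H=M^2$.

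We now assume (\ref{qs}) and prove the remaining statements.

\emph{The averages.} Fix $(t,r)$ and put $F_\pm(s)=\pm[\varphi(t\pm rs)-\varphi(t)]$. By (\ref{qs}),
\[
(1+H^{-1})F_\pm(s)\le F_\pm(2s)\le(1+H)F_\pm(s).
\]
So $\varphi$ is unbounded in both directions and grows at most as a power. The averages converge, and they tend to $\varphi(t)$ locally uniformly as $r\to0$. Changing the integration variable to $t\pm rs$ shows that they are continuously differentiable for $r>0$, with
\begin{equation}\label{der}
r\,d\varphi_\pm=I_\pm\,dt\pm J_\pm\,dr,\qquad 2P=I_++I_-,
\end{equation}
where
\[
I_\pm=\int_0^\infty F_\pm e^{-s}ds=\int_0^\infty e^{-s}dF_\pm,\qquad
J_\pm=\int_0^\infty(s-1)F_\pm e^{-s}ds=\int_0^\infty se^{-s}dF_\pm .
\]

Only ratios of these integrals matter, so put $F_+(1)=1$. The power growth bounds all four from above in terms of $H$. The range $1\le s\le2$ contributes at least $e^{-2}H^{-2}$ to each Stieltjes integral. Thus $I_\pm/P$ and $J_\pm/P$ lie between positive constants that depend only on $H$.

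Now let $H=1+\varepsilon\le5/4$. On an interval where $F_\pm$ has increment $m$, its value at the midpoint differs from that of the chord by at most $\varepsilon m/4$. Each half of the interval has increment at most $5m/9$. Summing over repeated bisections, we see that $F_\pm$ differs from the chord by at most $\varepsilon m$ on the whole interval. The increment over $[j,j+1]$ lies between $H^{-j-1}$ and $H^{j+1}$. Hence
\[
|F_\pm(s)-s|\le C\varepsilon(1+s)^2e^{s/4},
\]
and the four ratios equal $1+O(\varepsilon)$, uniformly in $(t,r)$. The same statements hold for $\psi$ and $Q$.

\emph{The interval.} Use spherical angles $\theta,\vartheta$ with $x=r\cos\theta$, and put
\[
\omega_{1,2}=\frac12\Bigl(\frac{dW}Q\pm\frac{dU}P\Bigr),\qquad
\omega_{3,4}=\frac12\Bigl(\frac{dQ}Q\pm\frac{dP}P\Bigr).
\]
Differentiation of (\ref{lor}) gives
\begin{align*}
du/P&=(\omega_1+\omega_4\cos\theta)-(\omega_2+\omega_3\cos\theta-\sin\theta\,d\theta),\\
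dw/Q&=(\omega_1+\omega_4\cos\theta)+(\omega_2+\omega_3\cos\theta-\sin\theta\,d\theta),\\
|d\bY|^2/(PQ)&=(\omega_3\sin\theta+\cos\theta\,d\theta)^2+\sin^2\theta\,d\vartheta^2 .
\end{align*}
Regrouping the squares, we find
\[
\frac{dX\cdot dX}{PQ}=(\omega_1+\omega_4\cos\theta)^2-(\omega_3+\omega_2\cos\theta)^2
-(d\theta-\omega_2\sin\theta)^2-\sin^2\theta\,d\vartheta^2 .
\]
The difference of the first two squares equals $\sigma_+\sigma_-/r^2$, where
\begin{equation}\label{sig}
\sigma_\pm=\frac{1\mp\cos\theta}2\,\frac{r\,d\varphi_\pm}P+\frac{1\pm\cos\theta}2\,\frac{r\,d\psi_\pm}Q
=a_\pm\,dt\pm b_\pm\,dr .
\end{equation}

By (\ref{der}), $r\,\partial_tU=P$ and $r\,\partial_tW=Q$. These identities are the reason for choosing the exponential weight. They remove $dt$ from $\omega_2$, so that $r\omega_2=h\,dr$ for some function $h$. We arrive at the exact formula
\begin{equation}\label{met}
dX\cdot dX=\frac{PQ}{r^2}\Bigl[(a_+dt+b_+dr)(a_-dt-b_-dr)-(r\,d\theta-h\sin\theta\,dr)^2-r^2\sin^2\theta\,d\vartheta^2\Bigr].
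\end{equation}

The coefficients $a_\pm,b_\pm$ are weighted means of the ratios estimated above, so they lie between positive constants depending on $H$. The quantity $4h$ is $(J_+-J_-)/Q$ taken for $\psi$, minus $(J_+-J_-)/P$ taken for $\varphi$, so it is bounded in terms of $H$. All these bounds are uniform in $\theta$, and the conclusions below extend to $\sin\theta=0$ by continuity.

The form (\ref{met}) is nondegenerate, so $f$ is a local diffeomorphism for $r>0$. The vector $\partial_tf$ is timelike, and it is future directed because $\partial_tu>0$. On the future cone both $\sigma_+$ and $\sigma_-$ are therefore nonnegative. This gives $dt\ge0$ and bounds $|dr|$ by a multiple of $dt$, after which (\ref{met}) bounds the angular components. Conversely, if $|d\br|$ is at most a sufficiently small multiple of $dt>0$, then $\sigma_\pm$ and the bracket in (\ref{met}) are positive. Thus there are $c_\pm(H)$ such that
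\begin{equation}\label{inf}
|d\br|\le c_-dt\quad\Longrightarrow\quad dX\succeq0\quad\Longrightarrow\quad|d\br|\le c_+dt\qquad(r>0).
\end{equation}
For $H=1+\varepsilon$ we have $a_\pm,b_\pm=1+O(\varepsilon)$ and $h=O(\varepsilon)$. The bracket then differs from $dt^2-|d\br|^2$ by at most $C\varepsilon(dt^2+|d\br|^2)$, which allows $c_\pm=1\pm C\varepsilon$.

\emph{The transformation is one-to-one and onto.} The map $f$ is continuous everywhere. Let $X=f(t,\br)$ with $r>0$, and let $X_\pm$ be the events $(u,w,\bY)=(\varphi_\pm,\psi_\pm,0)$. By (\ref{lor}), $X-X_-$ and $X_+-X$ are future lightlike. On the other hand, $\gamma(t)-X_-$ and $X_+-\gamma(t)$ are future timelike. So neither $X\succeq\gamma(t)$ nor $X\preceq\gamma(t)$ is possible, and $X$ is spacelike to $\gamma(t)$. In particular, $X$ is not on the world line $\gamma$.

Suppose that $X$ stays in a bounded set. Then $t$ stays bounded, since $\varphi,\psi\to\pm\infty$ as $t\to\pm\infty$. Then $r$ stays bounded too, since otherwise $\varphi_+,\psi_+\to\infty$ and $X_+-X$ would become timelike. So $f$ is proper.

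Its restriction to the connected set $r>0$ is thus a proper local homeomorphism into $\mathbb R^4\setminus\gamma$, that is, a covering. The curve $\gamma$ is a continuous graph over the whole $X^0$ axis. Its complement is therefore homeomorphic to $\mathbb R\times(\mathbb R^3\setminus\{0\})$, which is simply connected. Hence the covering has one sheet. Since $f$ also maps the axis $r=0$ bijectively onto $\gamma$, it is a homeomorphism of $\mathbb R^4$.

Finally, integrate the first part of (\ref{inf}) along straight segments in $p$ that miss $r=0$. Integrate the second part along straight segments in $X$ that miss $\gamma$. Both excluded curves are Lipschitz graphs, so almost every translate of a given segment misses them. By continuity of $f$ and $f^{-1}$, (\ref{def}) holds for all pairs of events. Theorem 2 is proved.

\emph{Multifractal clocks.} For $0<|\varepsilon|\le1/2$, define a continuous increasing function $\chi_\varepsilon$ as follows (cf.\ \cite{kah}). It fixes the integers. Its increment over each interval $[k4^{-j},(k+1)4^{-j}]$ of level $j\ge0$ is shared among the four quarters in the proportions
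\begin{equation}\label{kah}
\frac{1+\varepsilon}4,\qquad\frac{1-\varepsilon}4,\qquad\frac{1-\varepsilon}4,\qquad\frac{1+\varepsilon}4 .
\end{equation}

This function satisfies (\ref{qs}) with $H=1+O(|\varepsilon|)$. Indeed, by self-similarity $\eta=\sup|\chi_\varepsilon(t)-t|$ obeys $\eta\le|\varepsilon|/4+3\eta/8$. So $\eta\le|\varepsilon|/2$, which settles the case $s\ge1$.

For $4^{-j-1}<s\le4^{-j}$, let $m$ be the increment over an interval of level $j$ containing $t$. The two outer proportions in (\ref{kah}) are equal. By induction on $j$, the increments over adjacent intervals of one level therefore have ratio $1$ or $[(1+\varepsilon)/(1-\varepsilon)]^{\pm1}$. On each such interval, $\chi_\varepsilon$ differs from its chord by at most $\eta$ times the increment. Hence the numerator and denominator in (\ref{qs}) differ by at most $C|\varepsilon|m$. Each of them is at least $m/C$, since an interval of length $s$ contains one of level $j+2$. This proves the claim. It also shows that both are comparable with $m$.

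By Theorem 2, the next two frames have $c_\pm=1+O(\varepsilon)$. We take $\varepsilon>0$.

First let $\varphi=\psi=\chi_\varepsilon$. If the digits $0$ and $3$ together have frequency $\xi$ in the base-four expansion of $t$, then (\ref{dim}) gives at the origin
\begin{equation}\label{spec}
d_t=1-\xi\log_4(1+\varepsilon)-(1-\xi)\log_4(1-\varepsilon).
\end{equation}
Every $\xi\in[0,1]$ occurs in every interval of time. So time at the origin is multifractal, and its dimensions fill an interval about unity whose length is of order $\varepsilon$.

Now let $\varphi=\chi_\varepsilon$ and $\psi=\chi_{-\varepsilon}$. On every interval of level $j$ we have $\Delta\varphi\,\Delta\psi=[(1-\varepsilon^2)/16]^j$. At every instant the origin therefore has
\begin{equation}\label{const}
d_t=1-\log_{16}(1-\varepsilon^2).
\end{equation}
By the law of large numbers, the measure $d\varphi$ is carried by the instants with $\xi=(1+\varepsilon)/2$, and $d\psi$ by those with $\xi=(1-\varepsilon)/2$. The two measures are mutually singular, so
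\begin{equation}\label{vc}
v=\frac{dX^1}{dX^0}=\frac{d\psi-d\varphi}{d\psi+d\varphi}=\pm1\qquad\text{for almost every }X^0 .
\end{equation}
A body at rest at the origin of this frame thus moves with exactly the speed of light at almost every instant of inertial time. Yet each of its finite displacements is timelike, and its energy at any resolution $s>0$ is finite and obeys (\ref{en}).

\section{Conclusions}

In three space dimensions, two-sided bounds on the speed of light are enough to control a frame of reference on all scales. After one Lorentz transformation and one dilation, the change of coordinates and its inverse are locally H\"older continuous, with constants that depend only on $K$ and the region. The dimension of time obeys (\ref{dt}), and special relativity is recovered as $K\to1$. For motion along a line, the admissible world lines are exactly those with quasisymmetric null coordinates, and (\ref{lor}) supplies a frame for each of them without approximation.

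Two features proposed in \cite{kob} have exact counterparts here: multifractal time, and motion with $v=c$ whose energy at finite resolution is finite. Motion with arbitrary velocity has none, since by (\ref{def}) the displacements of a body at rest in an almost inertial frame are timelike.

The results are kinematic, and we do not claim that known forces produce the motion (\ref{vc}). We have not determined the true growth of $M$ between the limits (\ref{two}). Nor have we settled whether Theorem 1 holds in two space dimensions, or whether Theorem 2 extends to motion that is not along a line.

\end{document}
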